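\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem*{prb}{Problem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the corrected $K_{3,3}$-theorem\\ on most reliable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the connected multigraphs with $n$ vertices and $n+3$ edges, a single
one is the most likely to stay connected under percolation, whatever the
parameter. It is also the only one with the maximum number of spanning trees,
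and for $n\ge6$ it is an explicit subdivision of $K_{3,3}$. This theorem is due
to Landgren and Steif, who corrected a 1994 statement of Wang.

We give a short, self-contained proof for all $n\ge1$. Kuratowski's theorem and
planar duality take the place of the structure theory used before. The case
analysis for spanning trees is replaced by bounds on a product of at most four
eigenvalues in terms of their mean and variance.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Reliability and the \texorpdfstring{$K_{3,3}$}{K33}-theorem}

How should $m$ unreliable edges be placed on $n$ vertices so that the network
has the best chance of holding together? We admit loops and parallel edges, and
write $\G_{n,m}$ for the set of connected graphs with $n$ vertices and $m$
edges, taken up to isomorphism.

\begin{dfn}[Reliability and unique optimality]
Keep each edge of $G$ independently with probability $p$. The
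\emph{reliability} $R(G,p)$ is the probability that the kept edges connect all
the vertices. We call $H\in\G_{n,m}$ \emph{uniquely optimal} if
$R(H,p)>R(G,p)$ for every other $G\in\G_{n,m}$ and every $p\in(0,1)$.
\end{dfn}

\begin{prb}
For each $n\ge1$, find a uniquely optimal graph in $\G_{n,n+3}$.
\end{prb}

Boesch, Li and Suffel~\cite{BLS} conjectured that the best graphs arise by
subdividing the edges of $K_{3,3}$ in a certain cyclic order, and
Wang~\cite{Wang} published a proof. Thirty years later, Landgren and
Steif~\cite{LS} found that the conclusion is false when $m=n+3$ is one of
$14,23,32,\dots$, and that the argument has a further, independent gap. They
solved the Problem for all $n$. In their solution the $m$ edges are spread as
evenly as possible over the nine edges of $K_{3,3}$, and also over the three
vertices on each side. When $m\equiv\pm4\pmod 9$ this leaves two candidates, and
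the sign decides between them. The graphs are specified in
Definition~\ref{d.H}, and the result is Theorem~\ref{t.main}. It has no analogue
for $m=n+4$, as Romero and Safe~\cite{RS} showed; see~\cite{BCHB} for recent
work on larger values of $m-n$.

To our knowledge, \cite{LS} contains the only complete proof so far. It first
reduces the problem, by edge shifts and edge expansions, to weighted copies of
$K_{3,3}$ and the triangular prism. It then excludes the prism and the imbalanced
weightings of $K_{3,3}$ by surgeries, each of which requires a case analysis.
Finally it counts the small cuts in eleven arrangements of longer and shorter
paths. The proof below is simpler in three ways.
\begin{itemize}
\item The reduction takes a few lines. A graph in $\G_{n,n+3}$ either is a
subdivision of $K_{3,3}$ with trees attached, or has a planar dual on five
vertices.
\item Each coefficient of $R(G,p)$ is bounded separately, so we never need a
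surgery which improves all of them at once.
\item The number of spanning trees, which is the hard coefficient, is bounded
directly through eigenvalues. One inequality disposes of all uneven
subdivisions of $K_{3,3}$, and another of all planar graphs with $n\ge6$.
\end{itemize}
Apart from a check for $n\le 5$, the arithmetic which remains is collected in
two small tables. The only results that we quote without proof are textbook
ones: Kuratowski's theorem, planar duality and two forms of the matrix-tree
theorem.

\subsection{Summary of the proof}

Section~\ref{s.prelim} recalls the coefficients $c_0,\dots,c_4$ of the
reliability function and proves a known inequality for products.
Section~\ref{s.frame} defines the optimal graphs and describes each competitor
by nine integers. We maximize $c_2$ and $c_3$ in Section~\ref{s.c23}, and $c_4$,
the number of spanning trees, in Section~\ref{s.trees}. The theorem follows in
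Section~\ref{s.main}.

\section{Preliminaries}\label{s.prelim}

\subsection{Reliability coefficients and balanced lists}

From now on, $m=n+3\ge4$. For $G\in\G_{n,m}$, let $c_i(G)$ count the sets of $i$
edges whose deletion leaves $G$ connected. A spanning tree omits four edges, so
$c_4(G)$ equals the number $t(G)$ of spanning trees, and
\begin{equation}\label{e.R}
R(G,p)=\sum_{i=0}^{4}c_i(G)\,p^{m-i}(1-p)^i .
\end{equation}

A list of integers is \emph{balanced} if any two entries differ by at most one.
We will use the following fact.
\begin{itemize}
\item[($*$)] Among integer lists of given length and sum, the balanced ones have
the least sum of squares, and every other list exceeds this minimum by at
least~$2$.
\end{itemize}
Indeed, the balanced list is unique up to order, and if $a\ge b+2$, then
replacing $a,b$ by $a-1,b+1$ lowers the sum of squares by $2(a-b-1)\ge2$.

\subsection{Spanning trees and eigenvalues}

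A \emph{Laplacian matrix} is a symmetric matrix with zero row sums and
nonpositive off-diagonal entries. If its order is $k$, then its eigenvalues are
$0$ and some $\lambda_1,\dots,\lambda_{k-1}\ge0$, and each of its principal
minors of order $k-1$ equals $\lambda_1\cdots\lambda_{k-1}/k$. We use the
matrix-tree theorem for a connected graph $G$ in the following two forms
\cite[Section~12.2]{BM}.
\begin{itemize}
\item For the Laplacian of $G$, formed after discarding the loops, this common
minor is $t(G)$.
\item Orient $G$, and let the rows of $C$ be the signed incidence vectors of the
fundamental cycles of a spanning tree. Then $t(G)=\det CC^\T$.
\end{itemize}

The next inequality is known; see Rodin~\cite{Rodin}, and Cohn~\cite{Cohn} and
Cheng~\cite{Cheng78} for earlier forms. The strategy of maximizing a determinant
by minimizing the trace of the squared matrix comes from the theory of optimal
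designs, and Cheng~\cite{Cheng81} applied it to graph Laplacians.

\begin{lem}\label{l.product}
Let $\lambda_1,\dots,\lambda_k>0$ have mean $\mu$, where $k\ge2$. If $s\ge0$ and
$\sum_i(\lambda_i-\mu)^2\ge k(k-1)s^2$, then
\[
\lambda_1\cdots\lambda_k\le\bigl(\mu+(k-1)s\bigr)(\mu-s)^{k-1}.
\]
If $\sum_i(\lambda_i-\mu)^2>k(k-1)s^2$, then this bound is strict.
\end{lem}

\begin{proof}
Positivity gives $\sum_i\lambda_i^2<(k\mu)^2$, that is,
$\sum_i(\lambda_i-\mu)^2<k(k-1)\mu^2$. The bound decreases strictly for
$s\in[0,\mu]$, since its derivative is $-k(k-1)s(\mu-s)^{k-2}$. It therefore
suffices to treat the case $\sum_i(\lambda_i-\mu)^2=k(k-1)s^2$ with $0<s<\mu$;
the case of zero variance is trivial.

Put $\alpha=\mu+(k-1)s$ and $\beta=\mu-s$. The numbers $y_i=\lambda_i-\mu$ sum to
zero, so Cauchy--Schwarz gives $y_i^2\le(k-1)\bigl(k(k-1)s^2-y_i^2\bigr)$.
Hence $\lambda_i\le\alpha$. Let $P$ be the polynomial of degree at most two which
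agrees with $\log$ at $\alpha$ and $\beta$ and has $P'(\beta)=1/\beta$. For
$0<x\le\alpha$, the interpolation remainder formula gives a $\xi>0$ with
\[
\log x-P(x)=\frac{(x-\alpha)(x-\beta)^2}{3\xi^3}\le0 .
\]
The lists $(\lambda_1,\dots,\lambda_k)$ and $(\alpha,\beta,\dots,\beta)$ have the
same sum and the same sum of squares. Thus
$\sum_i\log\lambda_i\le\sum_iP(\lambda_i)=\log\alpha+(k-1)\log\beta$.
\end{proof}

\section{A framework of nine weights}\label{s.frame}

\subsection{Weightings of \texorpdfstring{$K_{3,3}$}{K33}}

We identify the edges of $K_{3,3}$ with the cells $ij$ of a $3\times3$ array, and
its vertices with the six \emph{lines} of the array, meaning its rows and
columns.

\begin{dfn}[Weighting]
A \emph{weighting} is a $3\times3$ matrix $w$ of nonnegative integers, and its
\emph{size} is the sum of its entries. It is \emph{fully balanced} if the list of
entries, the list of row sums and the list of column sums are each balanced.

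If the edges of weight zero form a forest, we obtain a graph $K(w)$ from
$K_{3,3}$ by contracting them and replacing each other edge $e$ by a path, or
\emph{chain}, of $w_e$ edges.
\end{dfn}

If $w$ has size $m$, then $K(w)\in\G_{n,m}$. Such graphs are called \emph{weak
subdivisions} in~\cite{LS}.

Write $m=9q+r$ with $-4\le r\le4$, and let $\pm$ denote the sign of $r$. A
weighting of size $m$ has balanced entries exactly when it equals $q\pm1$ on a
set $F$ of $|r|$ edges and $q$ elsewhere. It is fully balanced when, in addition,
the degrees in $F$ are balanced on each side of $K_{3,3}$. For $|r|\le3$, this
says that $F$ is a matching. For $|r|=4$, it says that the degrees are $2,1,1$ on
each side. According to whether or not the two vertices of degree~$2$ are
adjacent in $F$, we then have one of two types.
\begin{itemize}
\item Type~I: $F$ is the vertex-disjoint union of a three-edge path and an edge.
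\item Type~II: $F$ is the vertex-disjoint union of two paths with two edges each.
\end{itemize}
Each of these descriptions determines $F$ up to an automorphism of $K_{3,3}$.

\begin{dfn}[The graphs $H_m$]\label{d.H}
Let $H_m=K(w)$, where $w$ is a fully balanced weighting of size $m$, taken of
type~I if $r=4$ and of type~II if $r=-4$.
\end{dfn}

For $m\ge9$ all the weights are positive. For $5\le m\le 8$ the edges of weight
zero are those of $F$, and for $m=4$ they form a spanning path. Contracting them
shows that $H_4,\dots,H_8$ are, in order, a vertex with four loops, two vertices
joined by five edges, a triangle with all edges doubled, $K_4$ with one edge
doubled, and the wheel with four spokes.

Let $w(L)$ be the sum of the entries in a line $L$. We measure the imbalance of a
weighting of size $m$ by
\begin{equation}\label{e.N}
\begin{split}
N(w)&=3\sum_e w_e^2+\sum_L w(L)^2-m^2\\
&=3\sum_e\bigl(w_e-m/9\bigr)^2+\sum_L\bigl(w(L)-m/3\bigr)^2 .
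\end{split}
\end{equation}
The second form shows that $N$ is unchanged if all entries are shifted by a
constant or negated. For a fully balanced weighting we may thus evaluate it on
the indicator of $F$. This gives the value $N_0=0,4,6,6,8$ for $|r|=0,1,2,3,4$,
respectively. By ($*$),
\begin{equation}\label{e.gap}
N(w)\ge N_0+2\qquad\text{if $w$ has size $m$ and is not fully balanced.}
\end{equation}

\subsection{Planar and nonplanar graphs}

The following lemma is all the structure theory that we need.

\begin{lem}\label{l.structure}
Let $G\in\G_{n,m}$.
\begin{itemize}
\item[(a)] If $G$ is nonplanar, then it consists of a graph $K(w)$ with positive
weights, possibly with trees attached. Moreover, $c_i(G)=c_i(K(w))$ for all $i$.
\item[(b)] If $G$ is planar, then there is a connected graph $G^*$ with $m$ edges
and five vertices, two of them nonadjacent, such that $c_i(G)$ is the number of
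$i$-edge forests in $G^*$ for all $i$. In particular, $t(G)=t(G^*)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Kuratowski's theorem, $G$ contains a subdivision $K$ of $K_5$ or
$K_{3,3}$. The cycle spaces of $G$, $K_5$ and $K_{3,3}$ have dimensions $4$, $6$
and $4$. So $K$ subdivides $K_{3,3}$ and contains every cycle of $G$. The other
edges are bridges. They form trees attached to $K$, and they occur in no set
counted by $c_i(G)$.

(b) Let $G^*$ be a plane dual of $G$. It has $m-n+2=5$ vertices by Euler's
formula, and two of them are nonadjacent since $K_5$ is nonplanar. The minimal
cuts of $G$ correspond to the cycles of $G^*$ \cite[Section~4.6]{Diestel}. Hence
the sets counted by $c_i(G)$ correspond to the $i$-edge forests.
\end{proof}

In case (b), we call the nonadjacent vertices $u,v$ and the others $1,2,3$. Let
$x_i$ be the number of edges between $u$ and $i$, let $y_i$ be the number between
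$v$ and $i$, and let $z_k$ be the number between $i$ and $j$, where
$\{i,j,k\}=\{1,2,3\}$. These nine numbers account for all non-loop edges of
$G^*$, so their sum is at most~$m$.

\section{Maximizing \texorpdfstring{$c_2$ and $c_3$}{c2 and c3}}\label{s.c23}

The role of balance for these two coefficients goes back to \cite{Bauer}
and~\cite{WZ}; see also \cite[Section~6]{LS}. Let $e_i(w)$ be the $i$th
elementary symmetric polynomial in the nine entries of $w$, and put
\[
f_2(w)=e_2(w),\qquad f_3(w)=e_3(w)-\sum_L\prod_{e\in L}w_e .
\]
Both polynomials have nonnegative coefficients. A set of edges can be deleted
from $K(w)$ without disconnecting it exactly when its edges lie in distinct
chains and the corresponding edges of $K_{3,3}$ can be so deleted. The only
disconnecting sets of at most three edges in $K_{3,3}$ are the six lines.
Therefore, for $w$ of size $m$,
\begin{equation}\label{e.cf}
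c_1(K(w))=m,\qquad c_2(K(w))=f_2(w),\qquad c_3(K(w))=f_3(w).
\end{equation}
In the sums over $k$ below, $i$ and $j$ are the other two elements of
$\{1,2,3\}$.

\begin{lem}\label{l.f}
Every fully balanced weighting of size $m$ maximizes both $f_2$ and $f_3$ among
the weightings of size at most $m$.
\end{lem}

\begin{proof}
As the coefficients are nonnegative, we need only consider size exactly $m$.
Since $2f_2(w)=m^2-\sum_ew_e^2$, the claim for $f_2$ follows from ($*$). All
fully balanced weightings have the same value of $f_3$, because the degrees in
$F$ determine the products along the lines. So it suffices to take a maximizer
$w$ of $f_3$ with $N(w)$ as small as possible, and to show that it is fully
balanced.

We even out two rows in one step. Put $\sigma_j=w_{1j}+w_{2j}$ and
$\delta_j=w_{1j}-w_{2j}$. The monomials of $f_3$ which contain both $w_{1j}$ and
$w_{2j}$ add up to $\frac14(\sigma_j^2-\delta_j^2)(m-\sigma_j-w_{3j})$. The sum
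of the monomials of $e_3$ which contain no such pair depends only on $\sigma$ and
the third row. The products along the first two rows add up to
$\frac14(\sigma_1\sigma_2\sigma_3+\sum_k\sigma_k\delta_i\delta_j)$. Hence
\begin{equation}\label{e.rows}
f_3(w)=\kappa-\frac14\sum_k\Bigl(w_{3k}(\delta_i^2+\delta_j^2)
+\sigma_k(\delta_i^2+\delta_i\delta_j+\delta_j^2)\Bigr),
\end{equation}
where $\kappa$ depends only on $\sigma$ and the third row.

Choose $\delta'_j\in\{-1,0,1\}$ of the same parity as $\delta_j$, in such a way
that $|\sum_j\delta'_j|\le1$. If all three $\delta_j$ are odd, then two of them
have the same sign, and we put the two equal entries of $\delta'$ in these
positions. Replacing $\delta$ by $\delta'$, while keeping $\sigma$ and the third
row, gives a weighting $w'$ of size $m$, since
$|\delta'_j|\le|\delta_j|\le\sigma_j$.

None of the quadratic forms in \eqref{e.rows} increases under this replacement.
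This is clear for $\delta_i^2+\delta_j^2$. The new value of
$\delta_i^2+\delta_i\delta_j+\delta_j^2$ is $0$, $1$ or $3$. If it is $1$, then
$(\delta_i,\delta_j)\ne(0,0)$, so the old value is a positive integer. If it is
$3$, then $\delta_i\delta_j>0$ by our choice, so the old value is at least $3$.
Thus $w'$ also maximizes $f_3$, and consequently
\[
0\ge2\bigl(N(w)-N(w')\bigr)=3\sum_j\bigl(\delta_j^2-\delta_j'^2\bigr)
+\Bigl(\bigl(\textstyle\sum_j\delta_j\bigr)^2-\bigl(\sum_j\delta'_j\bigr)^2\Bigr).
\]
By parity, each of the four differences on the right is nonnegative, so they all
vanish. Therefore $|\delta_j|\le1$ for all $j$, and $|\sum_j\delta_j|\le1$.

The same applies to any two rows and to any two columns. So the row sums are
balanced, the column sums are balanced, and the entries within each line are
balanced. Finally, if two entries satisfied $a\ge b+2$, the row of $a$ would have
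sum at least $3a-2\ge3b+4$, while the row of $b$ would have sum at most $3b+2$.
This is impossible, so $w$ is fully balanced.
\end{proof}

\begin{prop}\label{p.c23}
For every $G\in\G_{n,m}$ and $0\le i\le3$, we have $c_i(G)\le c_i(H_m)$.
\end{prop}

\begin{proof}
We have $c_0=1$ for both graphs, and $c_1(G)\le m=c_1(H_m)$. By \eqref{e.cf} and
Lemma~\ref{l.f}, it remains to find a weighting $w$ of size at most $m$ with
$c_i(G)\le f_i(w)$ for $i=2,3$. For nonplanar $G$, Lemma~\ref{l.structure}(a)
supplies one.

For planar $G$, some two of the three numbers $x_i-y_i$ have a nonnegative
product, say those with $i=1,2$. Take
\[
w=\begin{pmatrix}z_1&x_3&x_2\\ y_3&z_2&y_1\\ y_2&x_1&z_3\end{pmatrix}.
\]
Counting forests in $G^*$ gives $c_2(G)=e_2(w)=f_2(w)$ and, after the triangles
are excluded,
\[
c_3(G)=e_3(w)-z_1z_2z_3-\sum_kz_k(x_ix_j+y_iy_j).
\]
Hence $f_3(w)-c_3(G)=z_3\bigl(z_1z_2+(x_1-y_1)(x_2-y_2)\bigr)\ge0$.
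\end{proof}

\begin{rmk}
Passing from $G^*$ to $w$ is the dual form of the reconnection of the prism used
in \cite{Wang} and~\cite{LS}, and the last identity appears in
\cite[Section~9.2]{LS}. As shown there, the reconnection can lose spanning trees.
We treat those by other means.
\end{rmk}

\section{Maximizing the number of spanning trees}\label{s.trees}

\subsection{A determinant for \texorpdfstring{$K_{3,3}$}{K33}-subdivisions}

Let $a_1,a_2,a_3\in\mathbb{R}^2$ have length $\sqrt2$ and mutual angles of
$120^\circ$. To the edge $e=ij$ we assign the vector
$b_e=a_i\otimes a_j\in\mathbb{R}^4$. Then
\begin{equation}\label{e.gram}
b_e\cdot b_{e'}=\begin{cases}
4&\text{if $e=e'$,}\\
-2&\text{if $e$ and $e'$ are adjacent,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Since $\sum_ia_ia_i^\T=3I$, we also have $\sum_eb_eb_e^\T=9I$. Define the
positive semidefinite $4\times4$ matrix
\[
M(w)=\sum_ew_e\,b_eb_e^\T .
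\]

\begin{lem}\label{l.M}
If $w$ has positive entries and size $m$, then the eigenvalues
$\lambda_1,\dots,\lambda_4$ of $M(w)$ are positive, have mean $m$, and satisfy
\[
\lambda_1\lambda_2\lambda_3\lambda_4=81\,t(K(w)),\qquad
\sum_i(\lambda_i-m)^2=3N(w).
\]
\end{lem}

\begin{proof}
Orient each chain from its row to its column. Deleting one edge from each of the
four chains $kl$ with $k,l\in\{1,2\}$ leaves a spanning tree. The fundamental
cycle indexed by $kl$ runs forward along the chains $kl$ and $33$, and backward
along $k3$ and $3l$. So in the cycle matrix $C$, every edge of the chain $ij$ has
the column $g_i\otimes g_j$, where $g_1=(1,0)^\T$, $g_2=(0,1)^\T$ and
$g_3=(-1,-1)^\T$. The matrix $A$ with columns $a_1,a_2$ sends each $g_i$ to
$a_i$, and $(\det A)^2=3$. Thus $M(w)=(A\otimes A)CC^\T(A\otimes A)^\T$ with
$\det(A\otimes A)=9$. This gives the product formula, and with it positivity.

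By \eqref{e.gram}, $\tr M(w)=4m$. Also, with brackets denoting indicators,
\[
(b_e\cdot b_{e'})^2=1+3[\text{same row}]+3[\text{same column}]+9[e=e'].
\]
Multiplying by $w_ew_{e'}$ and summing gives $\tr M(w)^2=4m^2+3N(w)$, which is
the last claim.
\end{proof}

Now let $w$ be fully balanced, of size $m\ge9$, and let $V$ be the matrix with
columns $b_e$ for $e\in F$. Then $M(w)=(m-r)I\pm VV^\T$. The nonzero eigenvalues
of $VV^\T$ are those of $V^\T V$, whose entries are given by \eqref{e.gram}. If
$F$ is a nonempty matching, they are $3+|r|$, once, and $3$, with multiplicity
$|r|-1$. In that case,
\[
\det M(w)=(m\pm3)(m-r\pm3)^{|r|-1}(m-r)^{4-|r|}.
\]
If $|r|=4$, then $\det M(w)=\det(mI\pm B)$, where $B=V^\T V-4I$ is
\[
\begin{pmatrix}0&-2&1&1\\-2&0&-2&1\\1&-2&0&1\\1&1&1&0\end{pmatrix}
\ \text{for type I},\qquad
\begin{pmatrix}0&-2&1&1\\-2&0&1&1\\1&1&0&-2\\1&1&-2&0\end{pmatrix}
\ \text{for type II}.
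\]
Expanding, we find in every case that
\begin{equation}\label{e.value}
81\,t(K(w))=m^4-\tfrac32N_0m^2+\varepsilon,
\end{equation}
with $\varepsilon$ as in Table~\ref{tb.values}. In particular, type~I has
strictly more spanning trees than type~II when $r=4$, and strictly fewer when
$r=-4$. This reversal is the correction found in~\cite{LS}.

\begin{table}[htb]
\centering
\caption{The terms of \eqref{e.value} for the fully balanced weightings.}
\label{tb.values}
\medskip
\begin{tabular}{clccc}
\toprule
$r$ & $F$ & $N_0$ & $\varepsilon$ & $\lceil(N_0+2)^{3/2}\rceil$\\
\midrule
$0$    & empty    & $0$ & $0$        & $3$\\
$\pm1$ & matching & $4$ & $\pm8m-3$  & $15$\\
$\pm2$ & matching & $6$ & $\pm4m+12$ & $23$\\
$\pm3$ & matching & $6$ & $0$        & $23$\\
$\pm4$ & type I   & $8$ & $\pm2m+9$  & $32$\\
$\pm4$ & type II  & $8$ & $\mp16m$   & $32$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Other nonplanar graphs have fewer spanning trees}

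\begin{prop}\label{p.nonplanar}
If $m\ge9$ and $G\in\G_{n,m}\setminus\{H_m\}$ is nonplanar, then $t(G)<t(H_m)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l.structure}(a), $G$ is a subdivision of $K_{3,3}$, possibly with
trees attached. Moving the edges of any such trees into a chain strictly
increases $t$. We may therefore assume that $G=K(w)$, where $w$ is positive and
of size $m$. The fully balanced weightings have just been compared, so suppose
that $w$ is not one of them.

By \eqref{e.gap} and Lemma~\ref{l.M}, we can apply Lemma~\ref{l.product} to the
eigenvalues of $M(w)$, with $k=4$ and $s=\frac12\sqrt{N_0+2}$. Since
$(m+3s)(m-s)^3=m^4-6s^2m^2+8s^3m-3s^4$, this gives
\[
81\,t(G)<m^4-\tfrac32(N_0+2)m^2+(N_0+2)^{3/2}m .
\]
Subtracting \eqref{e.value} for $H_m$, we obtain
\[
81\bigl(t(G)-t(H_m)\bigr)<\bigl[(N_0+2)^{3/2}m-\varepsilon\bigr]-3m^2 .
\]
Recall that $H_m$ has $\varepsilon=2m+9$ when $r=4$, and $\varepsilon=16m$ when
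$r=-4$. By Table~\ref{tb.values}, the bracket is at most $3m$ if $r=0$. If
$r\ne0$, it is at most $30m$, and then $m\ge10$. Either way it is at most $3m^2$.
\end{proof}

\subsection{Planar graphs have fewer spanning trees when
\texorpdfstring{$m\ge9$}{m>=9}}

We remove one vertex of the dual by the classical star--triangle transformation.
Then we apply the inequality of arithmetic and geometric means to the Laplacian
eigenvalues, as in Grimmett's bound~\cite{Grimmett}.

\begin{prop}\label{p.planar}
If $m\ge9$ and $G\in\G_{n,m}$ is planar, then $t(G)<t(H_m)$.
\end{prop}

\begin{proof}
Let $d=x_1+x_2+x_3$, so that $1\le d\le m$, and let $x=(x_1,x_2,x_3,0)^\T$. With
the vertices ordered as $u,1,2,3,v$, the Laplacian of $G^*$ has the form
\[
\Lambda=\begin{pmatrix}d&-x^\T\\-x&\Lambda_0\end{pmatrix}.
\]
The Schur complement $\Lambda'=\Lambda_0-xx^\T/d$ has zero row sums and
nonpositive off-diagonal entries, so it is a Laplacian matrix of order~$4$.
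Deleting the row and column of $v$ in both matrices shows that
$t(G^*)=d\,\lambda_1\lambda_2\lambda_3/4$, where
$0,\lambda_1,\lambda_2,\lambda_3$ are the eigenvalues of $\Lambda'$. Their sum is
$\tr\Lambda'\le2m-d-(x_1^2+x_2^2+x_3^2)/d$, and the integer $x_1^2+x_2^2+x_3^2$
is at least $d^2/3$. Hence
\begin{equation}\label{e.planar}
t(G)\le\frac d{108}\Bigl(2m-d-\frac{\lceil d^2/3\rceil}{d}\Bigr)^3
\le\frac d{108}\Bigl(2m-\frac{4d}3\Bigr)^3 .
\end{equation}
As a function of $d\in[0,m]$, the last expression increases up to $d=3m/8$, where
it equals $3m^4/256$, and then decreases.

By Table~\ref{tb.values}, $81\,t(H_m)\ge m^4-12m^2$. For $m\ge16$ we conclude
that
\[
81\,t(G)\le m^4-\tfrac{13}{256}m^4\le m^4-13m^2<81\,t(H_m).
\]
For $9\le m\le15$ we have $3<3m/8<6$. So the last expression in \eqref{e.planar}
is bounded by its value at $3$ when $d\le3$, and by its value at $6$ when
$d\ge6$. For $d=4,5$ we use the middle expression. The resulting bounds are
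listed in Table~\ref{tb.planar}, and all of them are below $t(H_m)$.
\end{proof}

\begin{table}[htb]
\centering
\caption{The bounds from \eqref{e.planar}, rounded down, and the values of
$t(H_m)$ from \eqref{e.value}.}
\label{tb.planar}
\medskip
\begin{tabular}{llrrrrrrr}
\toprule
 & \hfill $m$: & 9 & 10 & 11 & 12 & 13 & 14 & 15\\
\midrule
$d\le3$ & $(2m-4)^3/36$      & 76 & 113 & 162 & 222 & 295 & 384 & 488\\
$d=4$   & $(2m-11/2)^3/27$   & 72 & 112 & 166 & 234 & 319 & 421 & 544\\
$d=5$   & $5(2m-34/5)^3/108$ & 65 & 106 & 162 & 235 & 327 & 441 & 578\\
$d\ge6$ & $(2m-8)^3/18$      & 55 &  96 & 152 & 227 & 324 & 444 & 591\\
\midrule
 & $t(H_m)$                  & 81 & 117 & 168 & 240 & 328 & 448 & 600\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Graphs with at most five vertices}

\begin{prop}\label{p.small}
If $m\le8$ and $G\in\G_{n,m}\setminus\{H_m\}$, then $t(G)<t(H_m)$.
\end{prop}

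\begin{proof}
For $n=1$ there is only one graph. For $n\ge2$, replacing a loop by a non-loop
edge strictly increases $t$, so we need only consider loopless graphs. This
settles $n=2$.

Let $3\le n\le5$. The $n-1$ positive Laplacian eigenvalues of a loopless graph
$G\in\G_{n,m}$ have product $n\,t(G)$ and sum $2m$. Their sum of squares is
$\sum_i\deg(i)^2+2\sum_{i<j}m_{ij}^2$, where $m_{ij}$ is the number of edges
between $i$ and $j$. Now $H_m$ is the only loopless graph in $\G_{n,m}$ whose
degrees and multiplicities $m_{ij}$ both form balanced lists. Indeed, for $n=3,4$
balanced multiplicities already determine the graph, and for $n=5$ the graph must
be $K_5$ minus two disjoint edges. By ($*$), the sum of the squared eigenvalues
is therefore larger for $G$ than for $H_m$, by at least~$2$.

The positive eigenvalues of $H_6$ and $H_7$ are $(6,6)$ and $(6,4,4)$. These
lists give equality in both the hypothesis and the conclusion of
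Lemma~\ref{l.product}, with $s=0$ and $s=2/3$ respectively. So the product for
$G$ is strictly smaller. The positive eigenvalues of $H_8$ are $(5,5,3,3)$, with
product $225$ and $\sum_i(\lambda_i-4)^2=4$. For $G$ the latter sum is at least
$6>12(2/3)^2$, so the lemma bounds its product by $6(10/3)^3<225$.
\end{proof}

\section{The uniquely optimal \texorpdfstring{$(n,n+3)$}{(n,n+3)}-graphs}
\label{s.main}

We can now state the corrected $K_{3,3}$-theorem in full.

\begin{thm}[Landgren and Steif~\cite{LS}]\label{t.main}
Let $n\ge1$, and write $m=n+3=9q+r$ with $-4\le r\le4$. Choose a set $F$ of $|r|$
edges of $K_{3,3}$ which forms
\begin{itemize}
\item a matching, if $|r|\le3$;
\item a three-edge path and an edge sharing no vertex with it, if $r=4$;
\item two vertex-disjoint paths with two edges each, if $r=-4$.
\end{itemize}
Form $H_m$ by replacing the edges in $F$ with chains of length
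$q+\operatorname{sgn}r$ and the other edges with chains of length $q$, where
length zero means contraction. Then every other graph $G\in\G_{n,m}$ satisfies
\[
t(G)<t(H_m)\qquad\text{and}\qquad R(G,p)<R(H_m,p)\quad\text{for all }p\in(0,1).
\]
\end{thm}

\begin{proof}
Propositions \ref{p.nonplanar}, \ref{p.planar} and~\ref{p.small} give
$c_4(G)=t(G)<t(H_m)=c_4(H_m)$, and Proposition~\ref{p.c23} gives
$c_i(G)\le c_i(H_m)$ for $i\le3$. The inequality for $R$ follows
from~\eqref{e.R}.
\end{proof}

\end{document}
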